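# Dynamic LZ77 Without Maintaining Long Phrases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boneh, Golan and Kraus showed that the LZ77 factorization of a string can be maintained under edits in $\tilde O(n^{2/3})$ time per edit, and proved a matching conditional lower bound. We give short, elementary proofs of both results. The main observation is that long matches need not be maintained. The factorization has at most $n/m$ phrases of length at least $m$, so these can be recomputed after every edit, while an edit changes only $O(m^2)$ shorter matches. Our data structure is deterministic, has worst-case bounds, and is built from balanced search trees. It uses no dynamic string data structure as a black box.

## 1. Introduction

Let $S[1..n]$ be a string. We work in the word RAM, and letters fit in a word. We pad $S$ by setting $S[i]=\bot$ for $i>n$, where $\bot$ is a new smallest letter, and write $S[i..j)$ for $S[i..j-1]$. For $j<i\le n$, let $\mathrm{lce}(j,i)$ be the length of the longest common prefix (lcp) of the suffixes starting at $j$ and $i$. The *longest previous factor* at $i$ has length
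$$L(i)=L_S(i)=\max_{j<i}\mathrm{lce}(j,i),\qquad L(1)=0.$$

The *LZ77 factorization* [10] of $S$ consists of the $z=z(S)$ *phrases* $S[p_t..p_{t+1})$, where
$$p_1=1,\qquad p_{t+1}=p_t+\max(1,L(p_t)),\qquad p_{z+1}=n+1.$$

An *edit* inserts, deletes or substitutes one letter. The *LZ77 queries* ask for:

- the endpoints of the $t$-th phrase;
- the endpoints of the phrase containing position $i$;
- the number $z(S[1..i])$.

**Theorem 1.** There is a deterministic data structure with $O(n\log^3 n)$ preprocessing time and $O(n)$ space that answers LZ77 queries in $O(\log^2 n)$ time and supports edits in $O(n^{2/3}\log^3 n)$ time. All bounds are worst-case, and $n$ is the current length.

In the Orthogonal Vectors problem (OV), we are given two families of $n$ subsets of $\{1,\dots,d\}$. We must decide whether some set of the first family is disjoint from some set of the second.

**Theorem 2.** Let $c\ge1$ and $0<\varepsilon<2/3$. Suppose a string of length $N$ can be preprocessed in $O(N^c)$ time so that substitutions, and queries for the total number of phrases, take $O(N^{2/3-\varepsilon})$ time. Then OV can be solved in $n^{2-\varepsilon/c}d^{O(1)}$ time, and hence the Strong Exponential Time Hypothesis (SETH) is false.

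The restrictions on $c$ and $\varepsilon$ lose no generality. A refutation of the Exponential Time Hypothesis, which would also refute SETH, was announced in October 2026 [7]. We therefore state Theorem 2 as an explicit reduction, which holds whatever the status of these hypotheses.

### Previous work

Bannai, Charalampopoulos and Radoszewski [3] maintain $z(S)$ in amortized $\tilde O(\sqrt n)$ time when letters are appended at the end and deleted from the front. They store the *LPF-tree*, in which $i$ has parent $i+\max(1,L(i))$. The factorization is the path from $1$ to the root.

Theorem 1, with unspecified polylogarithmic factors in time and space, and the lower bound of Theorem 2 are the main results of Boneh, Golan and Kraus [4]. To our knowledge, theirs is the only previous proof. They repair the whole LPF-tree after each edit. This takes:

1. a classification of the affected positions into four types, and an operation that moves whole intervals of siblings;
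2. a bound on "dominant extension points", proved by charging to pairs of heavy paths in two tries;
3. a long separate analysis of runs and clusters of occurrences, for edits with periodic surroundings;
4. an oracle for $L$, built from a hierarchy of the dynamic suffix arrays of Kempa and Kociumaka [5], together with dynamic lce and internal pattern matching queries.

### What is new

The exponents are those of [4]. Our contribution is the proofs.

**We discard the long edges of the LPF-tree** (Section 3). After each edit we recompute only the few long edges on the path from $1$. This removes items 1–3. From the analysis in [4] we keep only the easy idea behind its "light" positions, which becomes Lemma 4.

**We replace the oracle by a sorted list of substrings** (Section 4). The list is the $k$-words tree of Amir and Boneh [2], who maintain it using dynamic lce queries and scan its occurrences in periodic clusters. We observe that the list can answer the comparisons needed for its own update. We also show that two candidates per block of the text suffice to find a very long match. This removes item 4.

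**We shorten the reduction** (Section 5). It keeps two ideas of [4]: a failed coordinate shifts all later phrase boundaries, and pairs of run lengths stop vectors from copying one another. One gadget per coordinate now replaces both the dictionary and the vector gadgets.

The only outside results we use are textbook ones. Balanced trees with subtree aggregates support insertion, deletion, splitting and concatenation in $O(\log n)$ worst-case steps. The suffix array and LCP array of a static string can be built in $O(n\log n)$ time [6].

## 2. Tools

**Positions.** We keep the positions $1,\dots,n+1$, with their letters, in a balanced *position tree* with subtree sizes. Stored positions are pointers into this tree, so edits do not force us to renumber them. Converting between a pointer and its current number takes $O(\log n)$ time.

**Edits.** An edit turns $S=U\alpha V$ into $S'=U\beta V$, where $|\alpha|,|\beta|\le1$. The positions of $U$ and $V$ and the end position keep their identities and their relative order.

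Call a position *$h$-near* if it is the position of $\alpha$ or $\beta$, or one of the last $h$ positions of $U$. Call it *$h$-far* otherwise. Each of the two strings has at most $h+1$ positions that are $h$-near. An $h$-far position belongs to both strings, and the edit changes neither the $h$ letters starting there nor the (at most) $h$ positions following it.

**Forests.** A rooted forest can be maintained under linking and cutting, with queries for the depth, the root and the $k$-th ancestor of a node, in $O(\log n)$ worst-case time per operation. We recall the standard Euler-tour method.

Write each tree as a parenthesis sequence, with $+1$ for opening and $-1$ for closing. Store the sequence in a balanced tree with sums and minimum prefix sums. A cut extracts a contiguous piece. A link pastes a sequence just after the new parent's opening parenthesis. Let $E(q)$ be the sum of the entries before place $q$. If $v$ opens at $q$, its depth is $E(q)$, and its ancestor of depth $h$ opens at the last $q'\le q$ with $E(q')\le h$.

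**The index.** Fix an integer $M\ge2$. A *pattern over $S$* is a string of length at most $M$, given as a concatenation of at most three pieces. Each piece is a single letter or a fragment of the padded string $S$, specified by its endpoints. In particular, every fragment of $S'$ of length at most $M$ is a pattern over $S$, and vice versa.

Let $\mathrm{first}_S(X)$ be the leftmost position in $[1..n]$ at which $X$ occurs, if there is one. By definition, for $\ell\ge1$,
$$L_S(i)<\ell\iff \mathrm{first}_S\big(S[i..i+\ell)\big)=i.\tag{1}$$

**Lemma 3.** There is an index with $O(n)$ space, $O(n\log n)$ construction time and $O(M\log^2n)$ time per edit that computes:

- **(a)** $\mathrm{first}_S(X)$, for a pattern $X$ over $S$, in $O(\log^2n)$ time;
- **(b)** $\min(L(i),M)$ in $O(\log^3n)$ time;
- **(c)** $L(i)$ in $O\big((1+nL(i)/M^2)\log^3n\big)$ time.

We prove Lemma 3 in Section 4.

## 3. Proof of Theorem 1

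Fix an integer $m\ge2$ and set $M=m^2$. We maintain the index and the following forest $F(S)$ on the positions $1,\dots,n+1$:

> A position $i\le n$ with $L(i)<m$ has parent $i+\max(1,L(i))$. Every other position is a root.

By Lemma 3(b), the parent of any node can be computed in $O(\log^3 n)$ time.

### 3.1 An edit changes few edges

Let $\mathcal X$ consist of the strings $T[v..v+\ell)$, where $T\in\{S,S'\}$, $v$ is an $m$-near position of $T$, and $1\le\ell\le m$. Let $C$ consist of the $m$-near positions, together with $\mathrm{first}_S(X)$ and $\mathrm{first}_{S'}(X)$ for all $X\in\mathcal X$, where these exist. Both sets have size $O(m^2)$.

**Lemma 4.** Every node outside $C$ has the same parent, or is a root, in both $F(S)$ and $F(S')$.

*Proof.* The end position is always a root. Let $u$ be any other $m$-far position. Its parent is determined by $\min(L(u),m)$, in the same way in both strings. Suppose this value changes. By symmetry, assume that $L_{S'}(u)<\ell\le L_S(u)$ for some $1\le\ell\le m$.

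Let $X$ be the string of length $\ell$ starting at $u$, which is the same in $S$ and $S'$. By (1), $u=\mathrm{first}_{S'}(X)$, whereas in $S$ the string $X$ occurs at some $v<u$. If $v$ were $m$-far, this earlier occurrence would survive in $S'$. So $v$ is $m$-near. Hence $X\in\mathcal X$ and $u\in C$. ∎

To process an edit, compute $\mathrm{first}_S(X)$ for all $X\in\mathcal X$, update the index, and compute all $\mathrm{first}_{S'}(X)$. Each $X$ is a pattern over both strings, so Lemma 3(a) applies. This gives $C$.

Now cut the parent edges of all nodes of $C$. Remove the node of $\alpha$, if any, which is now isolated. Add the node of $\beta$, if any. Then link each node of $C$ that is a non-root of $F(S')$ to its parent there. All edges point to the right, so no cycle can arise. By Lemma 4, the result is $F(S')$. The total time is $O(m^2\log^3n)$.

### 3.2 Recomputing the long phrases

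After each edit, we run the following walk from scratch, starting with $(s,t)=(1,1)$.

1. Record the pair $(s,t)$. Find the root $r$ and the depth $h$ of $s$.
2. If $r=n+1$, set $z=t+h-1$ and stop.
3. Otherwise compute $L(r)$ by Lemma 3(c), set $(s,t)\leftarrow(r+L(r),\ t+h+1)$, and go to step 1.

The invariant is $s=p_t$. Indeed, the path from $s$ to its root is then $p_t,p_{t+1},\dots,p_{t+h}$, and step 3 moves to $p_{t+h+1}$.

The phrases crossed in step 3 are disjoint and have length at least $m$. So there are at most $n/m$ of them, and their lengths $L(r)$ sum to at most $n$. By Lemma 3(c), the walk takes $O\big((1+n/m+n^2/M^2)\log^3n\big)$ time. The whole edit therefore costs
$$O\Big(\big(m^2+n/m+n^2/m^4\big)\log^3n\Big),\tag{2}$$
which is $O(n^{2/3}\log^3n)$ for $m=\Theta(n^{1/3})$.

### 3.3 Queries and preprocessing

To find $p_k$, use binary search to find the last recorded pair $(s,t)$ with $t\le k$, and return the $(k-t)$-th ancestor of $s$. This gives the endpoints of any phrase in $O(\log n)$ time.

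A binary search on $k$ finds the phrase with $p_k\le i<p_{k+1}$ in $O(\log^2n)$ time. This $k$ also equals $z(S[1..i])$, because the factorization of $S[1..i]$ is that of $S$ cut off after position $i$.

To preprocess $S$, build the index, link every non-root to its parent, and run the walk. This takes $O(n\log^3n)$ time and $O(n)$ space.

### 3.4 Keeping $m=\Theta(n^{1/3})$

We use standard global rebuilding [8], in phases. Suppose a phase starts at length $n_0$. Create a second instance for the empty string, with parameter $2+\lfloor n_0^{1/3}\rfloor$. It will always hold a prefix of $S$. After each edit, pass the edit on if it falls in this prefix, and then append the next three letters of $S$, or as many as remain.

The new instance catches up after between $n_0/4$ and $n_0/2+1$ edits. It then replaces the old one, whose memory is freed gradually, and the next phase starts.

Within a phase, $n+2$ changes by at most a constant factor, and each instance is used for at most two phases. So both parameters in use are $\Theta(n^{1/3})$. Each edit causes at most five updates, each bounded by (2). This proves Theorem 1, given Lemma 3. ∎

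## 4. Proof of Lemma 3

### 4.1 The sorted list of windows

For $1\le i\le n$, call $W_i=S[i..i+M)$ a *window*. The index consists of a position tree and a second balanced tree, cross-linked with it, that lists the positions $i$ in lexicographic order of $(W_i,i)$. The windows themselves are not stored.

Each entry stores the lcp length of its window and the preceding one. Each subtree stores the minimum of these lengths, and its leftmost text position. Comparing two positions takes $O(\log n)$ time, so these aggregates can be maintained in $O(\log^2n)$ time per insertion or deletion.

To build the index, take the suffix array and LCP array of $S$, cap the LCP values at $M$, and sort each group of equal windows by position.

**Comparisons.** The lcp length of two distinct entries is the minimum of the stored values after the first entry, up to and including the second. It can therefore be found in $O(\log n)$ time.

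Every fragment of length at most $M$ is a prefix of a window or consists only of padding. So we can also find the lcp length and the order of two patterns in $O(\log n)$ time. To do so, repeatedly compare their leading pieces and remove the common part. Each step finds a mismatch or uses up a piece.

**Edits.** Delete the entries of the $M$-near positions of $S$, edit the position tree, and insert the $M$-near positions of $S'$. Whenever two entries become neighbours, compute their lcp length. All other entries keep their windows and their relative order.

This takes $O(M\log n)$ comparisons between windows of $S$ or $S'$. All of these windows are patterns over the *old* string $S$. We therefore keep two identical copies of the index. We update the first while the untouched second answers the comparisons. Then we repeat the same steps on the second, using the recorded answers. The total time is $O(M\log^2n)$.

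**Parts (a) and (b).** The windows that begin with $X$ form a contiguous range of the list, which we locate with $O(\log n)$ comparisons. The range splits into $O(\log n)$ subtrees and single entries, and their leftmost text position is $\mathrm{first}_S(X)$. This proves (a). Part (b) follows from (1) by binary search on $\ell\le \min(M,n)$.

### 4.2 Very long matches

For part (c), we need one folklore fact.

**Lemma 5.** If a string $Y$ occurs at positions $a<b<c$ with $c-a\le|Y|$, then the occurrences at $a$ and $b$ are followed by the same letter.

*Proof.* Put $h=|Y|$, $p=b-a$ and $q=c-b$. The overlaps show that $p$ and $q$ are periods of $Y$, and $p+q\le h$. The letter after the first occurrence lies in the second, so it is $Y[h+1-p]$. The letter after the second lies in the third, so it is $Y[h+1-q]$. Both equal $Y[h+1-p-q]$. ∎

For $x\le i$, let $\mathrm{next}(i,x)$ be the smallest $j\ge x$ with $W_j=W_i$. Searching the list for the key $(W_i,x)$ finds it in $O(\log^2n)$ time.

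To compute $L(i)$, first apply (b). We are done unless $L(i)\ge M$. In that case, do the following for each $x=1,\ M+1,\ 2M+1,\dots$ with $x<i$.

1. Let $a=\mathrm{next}(i,x)$. If $a=i$, skip this $x$.
2. Let $\ell=\mathrm{lce}(a,i)\ge M$ and $\delta=\ell-M+1$. Thus $W_{i+\delta}$ is the window that ends at the mismatch position $i+\ell$. It exists because $i+\ell\le n+1$ and $M\ge2$.
3. Let $b=\mathrm{next}(i+\delta,\ a+\delta)-\delta$. Declare $a$ a candidate, and also $b$ if $b<i$.

Return the maximum of $\mathrm{lce}(j,i)$ over all candidates $j$.

**Correctness.** All candidates are less than $i$, so the result is at most $L(i)$. Take $c<i$ with $\mathrm{lce}(c,i)=L(i)$, and consider the round with $x\le c<x+M$. Since $W_c=W_i$, we have $x\le a\le c$. If $\ell=L(i)$, then $a$ attains the maximum.

Otherwise $\ell<L(i)$. Write $W_{i+\delta}=Y\sigma$, where $\sigma$ is a letter and $|Y|=M-1$. The string $Y\sigma$ occurs at $c+\delta$. At $a+\delta$, the string $Y$ occurs followed by a letter other than $\sigma$. Hence $a<b\le c$.

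If $b<c$, then $Y$ occurs at $a+\delta<b+\delta<c+\delta$, with $c-a\le M-1=|Y|$, and the first two occurrences are followed by different letters. This contradicts Lemma 5. So $b=c$, and $c$ is a candidate.

**Time.** There are $O(n/M)$ rounds. Each uses at most two calls to $\mathrm{next}$ and two values $\mathrm{lce}(j,i)$ with $j<i$. Such a value is at most $L(i)$, so comparing $M$ letters at a time finds it with $O(L(i)/M)$ pattern comparisons. The total time is $O\big((nL(i)/M^2)\log^2n\big)$. This proves (c), and completes the proofs of Lemma 3 and Theorem 1. ∎

## 5. Proof of Theorem 2

Take $k^2$ sets $v_{a,b}\subseteq\{1,\dots,d\}$, indexed by $1\le a,b\le k$, and one more set $u$. We use the letters $0,1,\dots,d$ and $*$, together with separators. Every $\#$ below denotes a different letter, so it always forms a phrase by itself.

With products denoting concatenation, define
$$H(u)=\prod_{t=1}^{d}\big(0^{k}\,t^{k+1}\,x_t\,0^{k}\,\#\big),\qquad x_t=\begin{cases}0&\text{if }t\notin u,\\ *&\text{if }t\in u,\end{cases}$$
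$$B_{a,b}=\Big(\prod_{t\in v_{a,b}}t^a0^b\Big)\#.$$
Let $B$ be the concatenation of the *blocks* $B_{a,b}$ in lexicographic order of $(a,b)$. Call the factors $t^a0^b$ of a block its *tokens*.

**Lemma 6.** In the factorization of $H(u)B$, the block $B_{a,b}$ consists of $|v_{a,b}|+1$ phrases if $v_{a,b}\cap u=\emptyset$, and of $|v_{a,b}|+2$ phrases otherwise.

*Proof.* Call a fragment *old* if it also occurs starting further left. The block has three properties.

- **(i)** Every fragment of the form $0^j$ or $0^jt^a$, with $0\le j\le b$, is old.
- **(ii)** A token $t^a0^b$ is old if and only if $t\notin u$.
- **(iii)** No fragment that properly contains a token is old.

Property (i) holds because these strings occur in $H(u)$.

For (ii) and (iii), consider an earlier occurrence of $t^a0^b$ and look at its adjacent pair $t0$. This pair cannot lie in an earlier token $t^{a'}0^{b'}$: that token belongs to an earlier block, so $a'<a$ or $b'<b$, and both of its runs are maximal. So the pair lies in $H(u)$, which forces $x_t=0$. If $x_t=0$, the token does occur in $H(u)$, exactly once, preceded by $t$ and followed by $0$. In the block it is neither preceded by $t$ nor followed by $0$. This proves (ii) and (iii).

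The block follows a separator, so a phrase starts at its beginning. Number the phrases from there, and let $w=|v_{a,b}|$. If $v_{a,b}\cap u=\emptyset$, then by (ii) and (iii) the phrases are the $w$ tokens and the final separator.

Otherwise, let token $s$ be the first whose letter $t$ is in $u$. The first $s-1$ tokens are phrases. By (i) and (ii), phrase $s$ covers $t^a$ but not all of token $s$. So phrase $s+1$ starts in the run of zeros of token $s$.

Suppose that phrase $r+1$ starts in the run of zeros of token $r<w$. By (i), it covers the nonzero letters of token $r+1$. By (iii), it does not cover that whole token. So phrase $r+2$ starts in the run of zeros of token $r+1$.

By induction, phrase $w+1$ starts in the last run of zeros, and by (i) it finishes that run. The separator is phrase $w+2$. ∎

Summing over the blocks gives
$$z(H(u)B)-z(H(u))=\sum_{a,b}\big(|v_{a,b}|+2\big)-\big|\{(a,b):v_{a,b}\cap u=\emptyset\}\big|.\tag{3}$$
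Both $H(u)$ and $H(u)B$ have length $O(dk^3)$, and changing $u$ takes at most $d$ substitutions in each.

Given an OV instance, we absorb the preprocessing cost by the standard splitting trick (compare [1]). Put $k=\lceil n^{1/(3c)}\rceil$. Split the first family into $O(n/k^2)$ groups of $k^2$ sets, filling the last group with repetitions. For each group, preprocess $H(\emptyset)B$ and $H(\emptyset)$. Then let $u$ run through the second family, and use (3) to test whether $u$ is disjoint from a set of the group. The total time is
$$O\Big(\frac n{k^2}\Big((dk^3)^c+nd\,(dk^3)^{2/3-\varepsilon}\Big)\Big)\le d^{O(1)}\cdot O\Big(\frac{n^2}{k^2}+\frac{n^2}{k^{3\varepsilon}}\Big)\le d^{O(1)}\cdot O\big(n^{2-\varepsilon/c}\big).$$

The consequence for SETH follows by Williams's reduction [9]. Given a CNF formula with $\nu$ variables and $d$ clauses, split the variables into two halves. For each assignment to a half, list the set of clauses that it does not satisfy. The formula is satisfiable exactly when a set from the first list is disjoint from a set from the second. Satisfiability can therefore be decided in $2^{(1-\varepsilon/(2c))\nu}(\nu+d)^{O(1)}$ time, contradicting SETH. ∎

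Since $z(S)$ is one of the LZ77 queries, Theorem 2 applies in particular to the problem of Theorem 1.
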